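\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand\ZZ{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}

\title{Asymptotically optimal nonabelian Sidon sets in symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset $A$ of a group $\Gamma$ is an $S_k$-\textit{set} if the $|A|^k$ words of length $k$ over $A$ have distinct products, which forces $|A|\le|\Gamma|^{1/k}$. We prove that for every fixed $k$ the symmetric and alternating groups contain $S_k$-sets of size $(1-o(1))|\Gamma|^{1/k}$. Byrne and Tait had determined the maximum size in $S_n$ up to a factor exponential in $n$. We also obtain the asymptotic answer when each element may be a product in up to $g$ ways. As applications, we find the asymptotic size of the largest $S_k$-sets in $S_n\times S_n$ and $A_n\times A_n$, and of the largest Sidon sets of the first kind in $S_n$ and $A_n$.
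\end{abstract}

\section{Introduction}

\subsection{Background}

A set of integers is a \textit{Sidon set} if its pairwise sums are distinct, apart from the order of the summands. The largest Sidon subset of $[n]$ has $(1+o(1))\sqrt n$ elements, by the upper bound of Erd\H{o}s and Tur\'an \cite{ET} and the constructions of Singer \cite{Singer} and of Bose and Chowla \cite{BC}. Babai and S\'os \cite{BS} carried the problem over to arbitrary groups.

\begin{defn}
A subset $A$ of a group is a Sidon set of the first kind if no solution of $\alpha\beta=\gamma\delta$ in $A$ involves more than two different elements.
\end{defn}

They showed that every finite group $\Gamma$ has such a set of size at least a constant times $|\Gamma|^{1/3}$, and Godsil and Imrich \cite{GI} improved the constant. In a nonabelian group one can also ask that a product determine the order of its factors. This leads to the following notion, which for $g=1$ is due to Odlyzko and Smith \cite{OS}.

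\begin{defn}
A subset $A$ of a group $\Gamma$ is an $S_k[g]$-set if every element of $\Gamma$ equals $\alpha_1\cdots\alpha_k$ for at most $g$ tuples $(\alpha_1,\ldots,\alpha_k)\in A^k$. An $S_k[1]$-set is called an $S_k$-set.
\end{defn}

As in \cite{BT}, we write $M_{k,g}(\Gamma)$ for the size of a largest $S_k[g]$-set in $\Gamma$, and $M_k(\Gamma)=M_{k,1}(\Gamma)$. Counting tuples gives
\begin{equation}\label{trivial}
M_{k,g}(\Gamma)\le(g|\Gamma|)^{1/k}.
\end{equation}
Dimovski \cite{Dim} proved that this inequality is strict when $g=1$, $k\ge2$ and $\Gamma$ is nontrivial. Odlyzko and Smith constructed, for each $k$, an infinite family of groups in which $M_k(\Gamma)$ is within a constant factor of $|\Gamma|^{1/k}$. Byrne and Tait combined these groups with a lower bound for permanents to treat the symmetric group.

\begin{thm}[Byrne--Tait \cite{BT}]\label{BT theorem}
For every fixed $k$, $M_k(S_n)=(n!)^{1/k+O(1/\log n)}$.
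\end{thm}

This determines $M_k(S_n)$ up to a factor $e^{O(n)}$. By a different construction they proved that $M_2(S_n\times S_n)\ge(n-1)!$ and $M_{2,n}(S_n\times S_n)\ge n!$, and that half of these bounds hold for $A_n\times A_n$. They also showed that $M_2(A_n)\ge(n!)^{1/3-o(1)}$ and suggested that the true exponent is $1/2$. (We quote the arXiv version of \cite{BT}. The abstract \cite{Byrne} also announces large $S_k$-sets in $A_n$.) Their third open question asks for better bounds on $M_k(S_n)$ and $M_2(S_n\times S_n)$.

\subsection{Results}

Our main result is that \eqref{trivial} is asymptotically sharp in symmetric and alternating groups.

\begin{thm}\label{main}
Fix $k\ge2$, and let $\Gamma$ be $S_n$ or $A_n$. Then
$$M_k(\Gamma)=\left(1-O(n^{-1/10})\right)|\Gamma|^{1/k}.$$
More generally, uniformly for $1\le g\le 2^{n^{2/5}}$,
$$M_{k,g}(\Gamma)=\left(1-O(n^{-1/10})\right)(g|\Gamma|)^{1/k}.$$
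\end{thm}

So there is a set of permutations whose $k$-fold products are all different and cover all but a vanishing proportion of $S_n$. On the way we prove a simpler bound, valid for all $k$ and $n$, which already reduces the exponential loss in Theorem~\ref{BT theorem} to a factor smaller than a constant times $\sqrt n$.

\begin{thm}\label{explicit}
For all $n\ge k\ge2$,
$$M_k(S_n)\ge\prod_{i=1}^{\lfloor n/k\rfloor}(n-ik+1).$$
For fixed $k$ the right side is $\Theta\big(n^{-(k-1)/(2k)}(n!)^{1/k}\big)$.
\end{thm}

We give two applications of Theorem~\ref{main}. Together with the theorem, the first settles the question of Byrne and Tait asymptotically.

\begin{cor}\label{products}
Under the hypotheses of Theorem~\ref{main},
$$M_{k,g}(\Gamma\times\Gamma)=\left(1-O(n^{-1/10})\right)g^{1/k}|\Gamma|^{2/k}.$$
In particular $M_2(S_n\times S_n)\sim n!$ and $M_{2,n}(S_n\times S_n)\sim\sqrt n\cdot n!$.
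\end{cor}

The second is an analogue of the classical theorem on Sidon subsets of $[n]$.

\begin{cor}\label{first kind}
If $\Gamma$ is $S_n$ or $A_n$, then the largest Sidon set of the first kind in $\Gamma$ has size $(1+O(n^{-1/10}))|\Gamma|^{1/2}$.
\end{cor}

We construct digraphs in which a walk of length $k$ can be recovered from its ends. The starting point is the shift $x_1\cdots x_k\to x_2\cdots x_{k+1}$ on words with distinct letters. This is a variant of the de Bruijn digraph, and is essentially the permutation digraph of Fiol and Llad\'o \cite{FL} (see also \cite{TE}). Applying the shift repeatedly, each time to the letters not used so far, gives Theorem~\ref{explicit}. A shift on $m$ letters wastes a proportion of order $1/m$ of the possible products. To recover this loss we allow occasional exceptions to the shift rule, and record them in the rotations of some cyclic words which were set aside at the start. The record is kept by nested intervals, as in arithmetic coding \cite{RL}. We use one system of intervals for reading an edge forwards and one for reading it backwards, and balancing the two is similar in spirit to bits-back coding \cite{FH}.

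Theorem~\ref{explicit} is proved in Section~\ref{shifts}, Theorem~\ref{main} in Section~\ref{main section}, and the corollaries in Section~\ref{applications}. The proofs are self-contained.

\section{Notation and definitions}\label{notation}

Throughout, $k\ge2$, and implicit constants depend only on $k$. Logarithms are natural, and $(m)_q=m(m-1)\cdots(m-q+1)$. Elements of $[n]$ are called \textit{letters}.

Digraphs may have loops and opposite edges. A digraph is $k$-\textit{unique} if for any vertices $x,y$ there is at most one directed walk of length $k$ from $x$ to $y$. A $\Gamma$-\textit{digraph} is a digraph $D$ on which $\Gamma$ acts by automorphisms, transitively on the vertices. Its outdegree and its \textit{efficiency} are
$$d(D)=\frac{|E(D)|}{|V(D)|},\qquad \eta(D)=\frac{d(D)^k}{|V(D)|}.$$

A \textit{necklace} of length $q$ is a sequence of $q$ distinct letters, considered up to cyclic rotation. A \textit{cut} of a necklace is a choice of first letter. A \textit{layer} of length $q$ is a $k$-tuple of disjoint necklaces of length $q$. For a list $\mathbf q$ of positive integers, $\Omega(\mathbf q)$ is the set of sequences of pairwise disjoint layers whose lengths are the entries of $\mathbf q$. The group $S_n$ acts transitively on $\Omega(\mathbf q)$ by renaming letters.

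For $\omega\in\Omega(\mathbf q)$, let $U(\omega)$ be the set of letters which $\omega$ does not use. For a pair $e=(\omega,\omega')$ of elements of $\Omega(\mathbf q)$, put
$$I(e)=U(\omega)\cap U(\omega'),\qquad h(e)=|U(\omega)\setminus I(e)|=|U(\omega')\setminus I(e)|.$$
We call $e$ \textit{rigid} if every $\pi\in S_n$ which fixes both $\omega$ and $\omega'$ fixes each letter outside $I(e)$. For each rigid $e$ we fix a linear order $<_e$ on $[n]\setminus I(e)$ in such a way that
\begin{equation}\label{order}
a<_eb\iff\pi(a)<_{\pi e}\pi(b)\qquad\text{for all }\pi\in S_n.
\end{equation}
To do so, choose the order arbitrarily for one pair in each orbit and transport it to the others. Rigidity makes this well defined.

\section{Constructions using shifts}\label{shifts}

\subsection{Two lemmas}

\begin{lemma}\label{digraph to set}
If $D$ is a $k$-unique $\Gamma$-digraph, then $M_k(\Gamma)\ge d(D)$.
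\end{lemma}
\begin{proof}
Fix a vertex $v$. For each outneighbor of $v$ choose one element of $\Gamma$ which sends $v$ to it, and let $A$ be the set of chosen elements. If $\alpha_1,\ldots,\alpha_k\in A$, then $v,\alpha_1v,\alpha_1\alpha_2v,\ldots,\alpha_1\cdots\alpha_kv$ is a directed walk. So if $\alpha_1\cdots\alpha_k=\beta_1\cdots\beta_k$ with all factors in $A$, then $\alpha_1\cdots\alpha_iv=\beta_1\cdots\beta_iv$ for every $i$. By induction on $i$ we get $\alpha_iv=\beta_iv$, and hence $\alpha_i=\beta_i$.
\end{proof}

Let $D$ be a $k$-unique $S_n$-digraph on $\Omega(\mathbf q)$ whose edges are all rigid. Suppose its vertices leave $m$ letters unused, and let $1\le q\le m/k$. For an edge $e=(\omega,\omega')$, let $\psi_e:U(\omega)\to U(\omega')$ be the bijection which is the identity on $I(e)$ and which maps $U(\omega)\setminus I(e)$ onto $U(\omega')\setminus I(e)$ preserving $<_e$. We define a digraph $D[q]$ on $\Omega(\mathbf q,q)$ by putting an edge
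$$(\omega,X_1,\ldots,X_k)\to(\omega',Y_1,\ldots,Y_k)$$
whenever $e=(\omega,\omega')\in E(D)$ and $Y_j=\psi_e(X_{j+1})$ for $1\le j\le k-1$. Such an edge is an \textit{extension} of $e$.

\begin{lemma}\label{shift lemma}
With this notation the following hold.
\begin{itemize}
\item[(a)] $D[q]$ is a $k$-unique $S_n$-digraph.
\item[(b)] All edges of $D$ have equally many extensions, and
$$d(D[q])=\frac{(m-(k-1)q)_q}{q}\,d(D),\qquad\eta(D[q])\ge\left(1-\frac{k^2q^2}{m}\right)\eta(D).$$
\item[(c)] An extension $e^*$ of $e$ satisfies $h(e^*)\ge h(e)-kq$. It is rigid if $q=1$, or if each of the necklaces $X_i,Y_i$ has a letter outside $I(e)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Invariance under $S_n$ follows from \eqref{order}. Consider a walk with vertices $(\omega^t,X^t_1,\ldots,X^t_k)$, $0\le t\le k$. Its ends determine $\omega^0,\ldots,\omega^k$, and hence the bijection $\psi_e$ used at each step. Thus $X^{t-1}_{j+1}$ and $X^t_j$ determine each other. It follows that $X^t_j$ is determined by $X^0_{j+t}$ if $j+t\le k$, and by $X^k_{j+t-k}$ otherwise.

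(b) There are $(m)_{kq}/q^k$ choices for $(X_1,\ldots,X_k)$, and then $(m-(k-1)q)_q/q$ choices for $Y_k$. The number of vertices is multiplied by the first of these numbers. This gives the degree, and shows that the efficiency is multiplied by
$$\frac{\big((m-(k-1)q)_q\big)^k}{(m)_{kq}}\ge\left(1-\frac{kq}m\right)^{kq}\ge1-\frac{k^2q^2}m.$$

(c) The letters of $U(\omega)\setminus U(\omega')$ outside $X_1,\ldots,X_k$ are still counted by $h(e^*)$. If $\pi$ fixes $e^*$ then it fixes $e$, and so it fixes every letter outside $I(e)$. It also rotates each new necklace. If a necklace has length $1$ or contains a fixed letter, this rotation is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{explicit}}

When $\mathbf q$ is empty, $\Omega(\mathbf q)$ is a single point, and a loop at this point is a $k$-unique $S_n$-digraph with a rigid edge. Apply the operation $D\mapsto D[1]$ to it $\lfloor n/k\rfloor$ times. By Lemma~\ref{shift lemma} all edges stay rigid, and the $i$th application multiplies the outdegree by $n-ik+1$. The bound now follows from Lemma~\ref{digraph to set}.

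For fixed $k$, the final digraph has $\Theta(n!)$ vertices. Its efficiency is the product of the positive numbers
$$\frac{(m-k+1)^k}{(m)_k}=1-\binom k2\frac1m+O(m^{-2})$$
over $m=n,n-k,n-2k,\ldots$ with $m\ge k$, and this product is $\Theta(n^{-(k-1)/2})$.\qed

\subsection{A digraph with long necklaces}

For Theorem~\ref{main} we use shifts on only a small proportion of the letters, so that little efficiency is lost. From now on $n$ is large and
$$m=n-k\lceil n^{9/10}/k\rceil,\qquad\varepsilon=\frac{n^{-1/10}}{5k}.$$

\begin{lemma}\label{base}
Let $\mathbf q$ be a list of integers, each at least $n^{1/5}$, whose squares sum to $O(n^{4/5})$. Let $\Omega=\Omega(1,\ldots,1,\mathbf q)$, where the number of ones is chosen so that $m$ letters are unused. Then there is a $k$-unique $S_n$-digraph $D_0$ on $\Omega$ such that $\eta(D_0)\ge1-O(n^{-1/10})$, and every edge $e$ of $D_0$ is rigid and has $h(e)\ge\varepsilon n$.
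\end{lemma}
\begin{proof}
The entries of $\mathbf q$ sum to $O(n^{3/5})$, so the number of ones is $N=(1+o(1))n^{9/10}/k$. Start with a loop and apply $D\mapsto D[1]$ a total of $N$ times. By Lemma~\ref{shift lemma}(b) the efficiency is then $1-O(N/n)$, and a uniformly random edge is obtained by choosing a uniformly random extension at each step.

A step which extends $e$ deletes $k$ letters from $U(\omega)$, and it deletes from $I(e)$ only letters among $X_1,\ldots,X_k,Y_k$. So it increases $h$ by at most $1$ and decreases it by at most $k$. Call the step \textit{good} if $X_1,\ldots,X_k,Y_k$ are $k+1$ distinct letters of $I(e)$, in which case $h$ increases by exactly $1$. Since $h\le N$ at all times, each step fails to be good with probability $O(N/n)$. If $B$ steps are not good then finally $h\ge N-(k+1)B$, and $\EE B=O(N^2/n)$. By Markov's inequality, the edges with $h<N/2$ form a proportion $O(N/n)$ of all edges. We delete them.

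Next apply $D\mapsto D[q]$ for each entry $q$ of $\mathbf q$ in turn. After each application, delete the extensions of each edge $e$ in which some new necklace is contained in $I(e)$. By Lemma~\ref{shift lemma}(c), all remaining edges are rigid and satisfy $h\ge N/2-O(n^{3/5})$. In a random extension of $e$, the letters of each $X_i$ form a uniformly random $q$-subset of $U(\omega)$. Those of $Y_k$ form a uniformly random $q$-subset of $U(\omega')$ with $Y_1,\ldots,Y_{k-1}$ removed. Both ground sets contain at least $N/4\ge\varepsilon n$ letters outside $I(e)$. Moreover, for $j<k$ the necklace $Y_j$ lies in $I(e)$ only if $X_{j+1}$ does. So each application is followed by the deletion of a proportion at most
$$(k+1)(1-\varepsilon)^q\le(k+1)\exp\left(-n^{1/10}/(5k)\right)$$
of the edges.

Every set of edges that we deleted is $S_n$-invariant, and deleting a proportion $\delta$ multiplies the efficiency by $(1-\delta)^k$. The applications of $D\mapsto D[q]$ themselves lose a proportion $O(\sum q^2/n)=O(n^{-1/5})$ of the efficiency. The lemma follows.
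\end{proof}

\section{Proof of Theorem~\ref{main}}\label{main section}

Let $\Gamma$ be $S_n$ or $A_n$, let $1\le g\le2^{n^{2/5}}$, and put $G=\Gamma\times\ZZ_g$. We will construct a $k$-unique $G$-digraph $D$ with vertex set $G$ such that
\begin{equation}\label{goal}
\eta(D)\ge1-O(n^{-1/10}).
\end{equation}
This is enough. By Lemma~\ref{digraph to set} it gives an $S_k$-set $A\subseteq G$ of size $(1-O(n^{-1/10}))(g|\Gamma|)^{1/k}$. Distinct elements of an $S_k$-set do not commute, so the elements of $A$ have distinct first coordinates. These form an $S_k[g]$-set in $\Gamma$, because each element of $\Gamma$ has $g$ preimages in $G$. The matching upper bound is \eqref{trivial}.

\subsection{The vertices}

Put
$$R=\left\lfloor\frac{m-n^{2/5}}k\right\rfloor,\qquad f=m-kR,\qquad\phi=g\cdot f!\cdot\frac{|\Gamma|}{n!},$$
so that $n^{2/5}\le f<n^{2/5}+k$. For $1\le r\le R$ let $m_r=m-(r-1)k$. Define
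$$F=\prod_{r=1}^R(m_r-k+1),\qquad W=\phi\prod_{r=1}^R(m_r)_k,$$
$$\Lambda_1=\phi\prod_{r=1}^R\frac{m_r}{m_r-1},\qquad\Lambda_j=\prod_{r=1}^R\frac{m_r-j+1}{m_r-j}\quad(2\le j\le k-1).$$
Then $1\le\Lambda_j\le n\phi$, and cancellation for each $r$ gives
\begin{equation}\label{telescope}
\prod_{j=1}^{k-1}\Lambda_j^{\,j}=\frac W{F^k}.
\end{equation}

Let $p$ be the least odd integer with $p\ge n^{1/5}$, let $s=\lceil n^{2/5}\rceil$, and put $T=p^{ks}$. For $1\le j\le k-1$ write $(T\Lambda_j)^{1/k}=p^{s_j}\rho_j$, where $s_j$ is an integer and $p\le\rho_j<p^2$. Since $\log\phi=O(n^{2/5}\log n)$, we have $0\le s_j=O(n^{2/5})$. Choose an odd integer $q_j\in[p,p^2]$ with $|q_j-\rho_j|\le1$, and put $T_j=(p^{s_j}q_j)^k$. Then
\begin{equation}\label{tuning}
T_j=\left(1+O(n^{-1/5})\right)T\Lambda_j.
\end{equation}

We take a list $\mathbf q$ whose layers are grouped into \textit{cells} $(j,i)$, where $1\le j\le k-1$ and $1\le i\le k$.
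\begin{itemize}
\item If $i\le j$, cell $(j,i)$ consists of $s$ layers of length $p$. There are $T$ ways to cut all of its necklaces.
\item If $i>j$, cell $(j,i)$ consists of $s_j$ layers of length $p$ and one of length $q_j$. There are $T_j$ ways to cut all of its necklaces.
\end{itemize}
The squares of the entries of $\mathbf q$ sum to $O(n^{2/5}p^2+p^4)=O(n^{4/5})$. Let $\Omega$ and $D_0$ be given by Lemma~\ref{base}.

Write the first coordinate of $(x,c)\in G$ as the word $x(1)\cdots x(n)$. Left multiplication in $G$ then renames the letters and translates $c$. We split $(x,c)$ into three parts.
\begin{itemize}
\item The first $n-m$ letters, divided into consecutive blocks of the appropriate lengths, give an element $\omega\in\Omega$ and a cut of each of its necklaces.
\item The next $kR$ letters are denoted $x_{1,1},\ldots,x_{1,k},\ldots,x_{R,1},\ldots,x_{R,k}$.
\item The last $f$ letters, in order, together with $c$, form the \textit{tail}.
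\end{itemize}
The last two parts together are the \textit{completion} $w$. All necklaces have odd length, so changing the cuts does not change the sign of $x$. Therefore, for any $\omega$ and any distinct letters $x_{r,i}\in U(\omega)$, there are exactly $\phi$ possible tails, and they do not depend on the cuts. Each $\omega$ thus has $W$ completions, and
\begin{equation}\label{vertex count}
|G|=|\Omega|\,W\prod_{j=1}^{k-1}T^{\,j}\,T_j^{\,k-j}.
\end{equation}

\subsection{The edges}

Consider two vertices with parts $\omega,w$ and $\omega',w'$, where $e=(\omega,\omega')$ is an edge of $D_0$. We write $x_{r,i}$ for the letters of $w$ and $y_{r,i}$ for those of $w'$.

The order $<_e$ lets us describe cuts by numbers. In each necklace of $\omega$ or $\omega'$, count the steps from its $<_e$-least letter to the cut. For each cell, read these counts as the digits of an integer in mixed radix. We obtain an integer $u_{j,i}$ for cell $(j,i)$ of the first vertex and an integer $v_{j,i}$ for cell $(j,i)$ of the second. They range over $\{0,\ldots,T-1\}$ if $i\le j$ and over $\{0,\ldots,T_j-1\}$ if $i>j$. Once $e$ is known, knowing one of these integers is the same as knowing the cuts in its cell.

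We scan the two completions in rounds $r=1,\ldots,R$. Round $r$ scans
$$x_{r,1},\quad(x_{r,2},y_{r,1}),\quad(x_{r,3},y_{r,2}),\quad\ldots,\quad(x_{r,k},y_{r,k-1}),\quad y_{r,k}$$
in this order. The pair $(x_{r,j+1},y_{r,j})$ is called \textit{link} $(r,j)$. Its \textit{history} consists of $e$ and everything scanned before it.

At any moment, let $L$ be $U(\omega)$ with the scanned letters of $w$ removed, let $L'$ be $U(\omega')$ with the scanned letters of $w'$ removed, and let $I=L\cap L'$. Just before link $(r,j)$ we have $|L|=\ell$ and $|L'|=\ell+1$, where $\ell=m_r-j$. Put $h=\ell-|I|$. Each letter of $L\setminus I$ occurs in $\omega'$ or among the scanned letters of $w'$. List these letters as $a_1,\ldots,a_h$, beginning with those in $\omega'$ in the order $<_e$ and continuing with the others in their order in $w'$. In the same way, using $\omega$ and $w$, list $L'\setminus I$ as $b_1,\ldots,b_{h+1}$. Both lists depend only on the history.

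We allow three kinds of link, each with a forward weight and a backward weight.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcc}
kind & $(x_{r,j+1},y_{r,j})$ & forward weight & backward weight\\ \hline
common & $(z,z)$ with $z\in I$ & $1$ & $1$\\
regular & $(a_i,b_i)$ with $1\le i\le h$ & $h/(h+1)$ & $1$\\
exceptional & $(a_i,b_{h+1})$ with $1\le i\le h$ & $1/(h+1)$ & $1/h$
\end{tabular}
\end{center}
The exceptional links use the one letter of $L'$ which a plain shift would waste. Note that for each value of $x_{r,j+1}$ the forward weights sum to $1$.

Suppose all links are of these kinds. For each $j$ we form two half-open intervals $J_j$ and $J_j'$. Both start as $[0,1)$, and at link $(r,j)$ they change as follows.
\begin{itemize}
\item If the link is not common, split $J_j$ in the ratio $h:1$. Keep the first part if the link is regular and the second if it is exceptional.
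\item If the link is the exceptional link $(a_i,b_{h+1})$, split $J_j'$ into $h$ equal parts and keep the $i$th.
\end{itemize}
After round $R$ we make one more change. Order all $n$ letters by taking those of $\omega$ in the order $<_e$, followed by those of $w$ as they occur. List the $\phi$ possible tails of $w'$ lexicographically with respect to this order. Break ties by $c'-c\in\{0,\ldots,g-1\}$, where $c$ and $c'$ are the residues in the tails of $w$ and $w'$. Split $J_1$ into $\phi$ equal parts and keep the part corresponding to the actual tail of $w'$.

From now on $J_j$ and $J_j'$ denote the final intervals, which depend only on $(e,w,w')$. Let $P_j$ and $Q_j$ be their lengths. Then $P_j$ is the product over $r$ of the forward weights of the links $(r,j)$, divided by $\phi$ if $j=1$, and $Q_j$ is the product of their backward weights.

\begin{defn}
There is an edge of $D$ from the first vertex to the second if $e\in E(D_0)$, every link is common, regular or exceptional, and the following hold for each $1\le j\le k-1$.
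\begin{itemize}
\item[(i)] $v_{j,i}=u_{j,i+1}$ for all $1\le i\le k-1$ with $i\ne j$.
\item[(ii)] For some $\kappa\ge1$, the number $u_{j,j+1}/T_j$ is the $\kappa$th smallest element of $J_j\cap T_j^{-1}\ZZ$, and $v_{j,j}/T$ is the $\kappa$th smallest element of $J_j'\cap T^{-1}\ZZ$.
\end{itemize}
\end{defn}

In (i) the two integers have the same range, since $i\ne j$. By \eqref{order}, multiplying both vertices on the left by an element of $G$ does not change the integers $u_{j,i},v_{j,i}$, the kinds of the links, or the intervals. Hence $D$ is a $G$-digraph.

\subsection{Recovering a walk}

\begin{claim}\label{decode}
The following hold for every edge of $D$.
\begin{itemize}
\item[(a)] The history of link $(r,j)$, together with $x_{r,j+1}$ and $u_{j,j+1}$, determines $y_{r,j}$.
\item[(b)] The history of link $(r,j)$, together with $y_{r,j}$ and $v_{j,j}$, determines $x_{r,j+1}$.
\item[(c)] The data $e$, $w$, $u_{1,2}$ and all the letters $y_{r,i}$ determine the tail of $w'$.
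\item[(d)] Given $(e,w,w')$, the integers $u_{j,i+1}$ and $v_{j,i}$ determine each other for all $1\le i,j\le k-1$. If $i\ne j$, then $w$ and $w'$ are not needed.
\end{itemize}
\end{claim}
\begin{proof}
The history determines $I$, the two lists, and the two intervals as they stand before the link. If $x_{r,j+1}\in I$ then $y_{r,j}=x_{r,j+1}$. Otherwise $x_{r,j+1}=a_i$ for some $i$. The part kept at this link contains $J_j$, and hence contains $u_{j,j+1}/T_j$. This tells us whether $y_{r,j}$ is $b_i$ or $b_{h+1}$, proving (a). The same argument, applied to the last subdivision of $J_1$, proves (c). In (b), the letter $y_{r,j}$ determines $x_{r,j+1}$ directly unless $y_{r,j}=b_{h+1}$. In that case $x_{r,j+1}=a_i$, where the $i$th part is the one containing $v_{j,j}/T$. Part (d) is immediate from (i) and (ii).
\end{proof}

\begin{claim}\label{unique}
The digraph $D$ is $k$-unique.
\end{claim}
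\begin{proof}
Let $z^0,\ldots,z^k$ be a walk in $D$ whose ends are known. Write $\omega^t$, $w^t$ and $z^t_{r,i}$ for the parts of $z^t$, and call $(z^{t-1},z^t)$ edge $t$. Since $D_0$ is $k$-unique, we know every $\omega^t$.

We first recover some of the cuts, using Claim~\ref{decode}(d) with $i\ne j$. If $j\le k-t$, then the cuts in cell $(j,j+t)$ of $z^0$ determine those in cell $(j,j+t-1)$ of $z^1$, and so on until cell $(j,j+1)$ of $z^{t-1}$. If $j>k-t$, then the cuts in cell $(j,j+t-k)$ of $z^k$ determine those in cell $(j,j+t-k+1)$ of $z^{k-1}$, and so on until cell $(j,j)$ of $z^t$. Thus
\begin{equation}\label{seeds}
\text{for edge $t$, we know $u_{j,j+1}$ if $j\le k-t$, and we know $v_{j,j}$ if $j>k-t$.}
\end{equation}

Next we recover the letters $z^t_{r,i}$ by induction on $r$. Suppose the rounds before $r$ are known for all $t$. We make a forward pass with $t=1,\ldots,k-1$. On reaching edge $t$ we know $z^{t-1}_{r,1},\ldots,z^{t-1}_{r,k-t+1}$. By \eqref{seeds} we may apply Claim~\ref{decode}(a) for $j=1,\ldots,k-t$ in turn, which gives $z^t_{r,1},\ldots,z^t_{r,k-t}$. We then make a backward pass with $t=k,\ldots,2$. On reaching edge $t$ we know all of $z^t_{r,1},\ldots,z^t_{r,k}$, and the forward pass gave $z^{t-1}_{r,1},\ldots,z^{t-1}_{r,k-t+1}$. By \eqref{seeds} we may apply Claim~\ref{decode}(b) for $j=k-t+1,\ldots,k-1$ in turn, which gives the remaining letters $z^{t-1}_{r,i}$. This completes round $r$.

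By \eqref{seeds} we know $u_{1,2}$ for every edge $t\le k-1$. So Claim~\ref{decode}(c) gives the tails of $z^1,\ldots,z^{k-1}$ in turn, and now every $w^t$ is known. Finally we apply Claim~\ref{decode}(d) without the restriction $i\ne j$. The cuts in cell $(j,i)$ of $z^t$ are determined by those in cell $(j,i+t)$ of $z^0$ if $i+t\le k$, and by those in cell $(j,i+t-k)$ of $z^k$ otherwise.
\end{proof}

\subsection{Counting the edges}

Fix a triple $(e,w,w')$ in which all links are allowed, and let $K_j$ be the number of pairs $(u_{j,j+1},v_{j,j})$ satisfying (ii). Then
\begin{equation}\label{K}
K_j\ge\min(T_jP_j,\,TQ_j)-1.
\end{equation}
For each $j$, the integers $u_{j,i}$ with $i\ne j+1$ may be chosen freely, as may $v_{j,k}$, and then (i) determines the rest. There are $T^{\,j}T_j^{\,k-j}$ such choices. So the triple accounts for exactly $\prod_jT^{\,j}T_j^{\,k-j}K_j$ edges of $D$.

We sum over triples by choosing one at random. Take $e$ uniformly from $E(D_0)$, and generate letters in the order of scanning. Each $x_{r,i}$ is uniform in the current set $L$, and each $y_{r,k}$ is uniform in the current set $L'$. For $j<k$, the letter $y_{r,j}$ is chosen according to the forward weights. Finally the two tails are chosen uniformly and independently. A triple in which all links are allowed appears with probability $\prod_jP_j/(|E(D_0)|\,WF)$. Hence, by \eqref{vertex count},
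$$d(D)=d(D_0)\,F\cdot\EE\prod_{j=1}^{k-1}\frac{K_j}{P_j}.$$
Put $\nu_j=\min(1,K_j/(T_jP_j))$. Using \eqref{vertex count} again,
$$\eta(D)\ge\eta(D_0)\cdot\frac{F^k}W\prod_{j=1}^{k-1}\left(\frac{T_j}T\right)^j\cdot\Bigg(\EE\prod_{j=1}^{k-1}\nu_j\Bigg)^k.$$
The first factor is at least $1-O(n^{-1/10})$ by Lemma~\ref{base}, and the second is $1+O(n^{-1/5})$ by \eqref{telescope} and \eqref{tuning}. Since $0\le\nu_j\le1$, we have $\prod_j\nu_j\ge1-\sum_j(1-\nu_j)$. So \eqref{goal} will follow once we show that, for each $j$,
\begin{equation}\label{nu}
\EE(1-\nu_j)=O(n^{-1/10}).
\end{equation}
We fix $j$ and prove three estimates.

\begin{claim}\label{h large}
At link $(r,j)$ we have $\EE\frac1{h+1}\le\frac6{\varepsilon^2\ell}$.
\end{claim}
\begin{proof}
Condition on $e$, and recall that $|I(e)|=m-h(e)\le(1-\varepsilon)m$. For $i<k$, the letter $y_{r,i}$ lies in $I$ only when it equals $x_{r,i+1}$. So $I$ changes only through the draws of the letters $x_{r,i}$ and $y_{r,k}$. Each draw is uniform from a set which contains $I$ and has a size $\lambda$ that is not random, and the drawn letter is deleted from $I$ if it belongs to it.

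A given letter of $I(e)$ therefore survives until our link with probability $\beta=\prod(1-1/\lambda)$, the product being over the earlier draws. The draws from $L$ alone contribute $\ell/m$ to this product, so $\beta\le\ell/m$. Two given letters both survive with probability $\prod(1-2/\lambda)\le\beta^2$. Thus $\operatorname{Var}|I|\le\EE|I|\le(1-\varepsilon)\ell$. Since $h=\ell-|I|$, we get $\EE h\ge\varepsilon\ell$, and Chebyshev's inequality gives $\PP(h<\varepsilon\ell/2)\le4/(\varepsilon^2\ell)$. Hence
$$\EE\frac1{h+1}\le\frac2{\varepsilon\ell}+\frac4{\varepsilon^2\ell}\le\frac6{\varepsilon^2\ell}.\qedhere$$
\end{proof}

\begin{claim}\label{ratio}
We have $\EE\left|\log\frac{Q_j}{P_j\Lambda_j}\right|=O(n^{-1/10})$.
\end{claim}
\begin{proof}
The backward weight divided by the forward weight is $1$ for a common link, and it is $1+1/h$ for both regular and exceptional links. When $j=1$, the factors $\phi$ in $P_1$ and $\Lambda_1$ cancel. So the logarithm in the claim equals $\sum_r\xi_r$, where
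$$\xi_r=\begin{cases}-\log(1+1/\ell)&\text{if link $(r,j)$ is common,}\\ \log(1+1/h)-\log(1+1/\ell)&\text{otherwise,}\end{cases}$$
and $h,\ell$ are the values at link $(r,j)$. Given the history of this link, the second case has probability $h/\ell$.

Let $\chi(t)=t\log(1+1/t)$ for $t>0$ and $\chi(0)=0$, so that $t/(t+1)\le\chi(t)\le1$. As $h\le\ell$, the conditional mean $\mu_r$ of $\xi_r$ satisfies
$$|\mu_r|=\frac{|\chi(h)-\chi(\ell)|}\ell\le\frac1{\ell(h+1)}.$$
The conditional variance is $0$ if $h=0$, and otherwise it is at most $(h/\ell)h^{-2}\le2/(\ell(h+1))$. The values $\ell=m_r-j$ are distinct and greater than $f$, so Claim~\ref{h large} gives
$$\Delta:=\sum_{r=1}^R\EE\frac1{\ell(h+1)}\le\frac6{\varepsilon^2}\sum_{\ell>f}\frac1{\ell^2}=O(n^{-1/5}).$$
The variables $\xi_r-\mu_r$ are martingale differences, so their sum has second moment at most $2\Delta$. Therefore $\EE|\sum_r\xi_r|\le\Delta+\sqrt{2\Delta}=O(n^{-1/10})$.
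\end{proof}

\begin{claim}\label{rounding}
We have $\PP(TQ_j<n)=O(n^{-1/10})$.
\end{claim}
\begin{proof}
Given its history, link $(r,j)$ is exceptional with probability $\frac h\ell\cdot\frac1{h+1}<\frac1\ell$. So the expected number of $r$ for which it is exceptional is at most $\log n$. With probability at least $1-n^{-1/5}\log n$ there are at most $n^{1/5}$ such $r$, and then $Q_j\ge n^{-n^{1/5}}$. Since $T\ge n^{n^{2/5}/5}$, this gives $TQ_j\ge n$ for large $n$.
\end{proof}

To finish, put $\theta=TQ_j/(T_jP_j)$. By \eqref{tuning} and Claim~\ref{ratio}, $\EE|\log\theta|=O(n^{-1/10})$. Suppose that $TQ_j\ge n$. If $\theta\le3$, then \eqref{K} gives
$$\nu_j\ge\min(1,\theta)-\frac\theta{TQ_j}\ge1-|\log\theta|-\frac3n.$$
If $\theta>3$ then the last expression is negative, so it is still a lower bound for $\nu_j$. Consequently
$$\EE(1-\nu_j)\le\EE|\log\theta|+\frac3n+\PP(TQ_j<n)=O(n^{-1/10})$$
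by Claim~\ref{rounding}. This proves \eqref{nu} and hence \eqref{goal}. With Claim~\ref{unique}, it completes the proof of Theorem~\ref{main}.\qed

\section{Applications}\label{applications}

\begin{proof}[Proof of Corollary~\ref{products}]
If $A$ is an $S_k[g]$-set and $B$ is an $S_k$-set in $\Gamma$, then comparing coordinates shows that $A\times B$ is an $S_k[g]$-set in $\Gamma\times\Gamma$. (For $g=1$ this is observed in \cite{BT}.) Take $A$ and $B$ from Theorem~\ref{main}. The upper bound is \eqref{trivial}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{first kind}]
Every $S_2$-set is a Sidon set of the first kind, so Theorem~\ref{main} gives the lower bound. For the upper bound, let $A\subseteq\Gamma$ be a Sidon set of the first kind. Suppose $\alpha\beta=\gamma\delta$ in $A$, where $\alpha\ne\beta$ and $(\gamma,\delta)\ne(\alpha,\beta)$. Then $\gamma\ne\alpha$ and $\delta\ne\beta$, which forces $(\gamma,\delta)=(\beta,\alpha)$. This has two consequences. First, $|A\cap H|(|A\cap H|-1)\le2|H|$ for every subgroup $H$. Second, the ordered pairs of noncommuting elements of $A$ have distinct products.

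If a permutation $\alpha$ moves the letter $i$, then each of the other $n-1$ letters is the image of $i$ under some $S_n$-conjugate of $\alpha$. So the centralizer of $\alpha$ has order at most $n!/(n-1)$. By the first consequence, $\alpha$ commutes with $O(\sqrt{|\Gamma|/n})$ elements of $A$. By the second,
$$(|A|-1)\left(|A|-O\big(\sqrt{|\Gamma|/n}\big)\right)\le|\Gamma|,$$
and so $|A|\le(1+O(n^{-1/2}))|\Gamma|^{1/2}$.
\end{proof}

\section{Concluding remarks}

We made no attempt to optimize the exponent $1/10$ or the range of $g$ in Theorem~\ref{main}. By Dimovski's theorem, the error term cannot be removed altogether when $g=1$.

Our method does not apply to Sidon sets of the second kind, which concern the equation $\alpha\beta^{-1}=\gamma\delta^{-1}$. We recover a walk by first recovering its image in a smaller digraph. The corresponding walk for this equation uses one edge forwards and one backwards. Its image may go out and back along a single edge, and then the ends of the image do not identify that edge.

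We close with three questions.
\begin{itemize}
\item[(1)] For fixed $k$, how quickly does $1-M_k(S_n)^k/n!$ tend to zero? Is it at least $n^{-C}$ for some $C=C(k)$?
\item[(2)] How fast may $k$ grow with $n$ while $M_k(S_n)^k\sim n!$ remains true?
\item[(3)] Does $S_n$ contain a Sidon set of the second kind of size $(n!)^{1/2-o(1)}$, as suggested in \cite{BT}?
\end{itemize}

\end{document}
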